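\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{aspta}{Assumption A}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The critical points of Gaussian mixture likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every finite sample in $\R^d$, only finitely many
Gaussian distributions occur as components of critical points of the
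Gaussian mixture likelihood, whatever the number of components. In
particular, the two-component likelihood always has finitely many
nontrivial critical points, and we bound their number. With three
components, the weights of a nontrivial critical point can move along a
segment. The main step is a valuation argument that eliminates the unknown
scalings from the likelihood equations, after which finiteness follows from
Ax's theorem on functional transcendence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $x_1,\ldots,x_N$ be points of $\R^d$, and write $\varphi_\theta$ for
the Gaussian density with parameter $\theta=(\mu,\Sigma)$, where $\mu$ is
the mean and $\Sigma$ is the positive definite covariance matrix. The
log-likelihood of a mixture of $k$ Gaussians is
\begin{equation}
\label{eq:loglik}
  \ell(w,\theta_1,\ldots,\theta_k)=\sum_{i=1}^N\log f(x_i),
  \qquad f=\sum_{j=1}^k w_j\varphi_{\theta_j},
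\end{equation}
where the weights $w_j$ are positive and sum to one. This function is
unbounded when $k\ge2$. In practice one therefore works with its critical
points, which are the fixed points of the EM algorithm \cite{RW84,MP00}.
This paper is concerned with a basic question about them: \emph{are there
finitely many?}

When the likelihood equations of a model are algebraic, their solutions
are counted by the maximum likelihood degree \cite{CHKS06}. Am\'endola,
Drton and Sturmfels \cite{ADS16} showed that Gaussian mixtures have no
such degree, as their critical points are transcendental, and they raised
the question of finding any bound on the number of critical points. They
proved that no bound can be independent of the sample: for $d=1$ and $k=2$
there may be $N/2$ nontrivial critical points. They give no upper bound.
As far as we know it has remained open, even for $d=1$ and $k=2$, whether
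the number is finite for every sample.

Khovanskii's theory \cite{Kho91} shows that the critical set has finitely
many connected components, but not that these are points. Indeed they need
not be. If two of the $\theta_j$ coincide, weight can be passed from one
to the other without changing $f$. Let us call a critical point
\emph{nontrivial} if $\theta_1,\ldots,\theta_k$ are distinct. Even
nontrivial critical points can form a continuum.

\begin{example}
\label{ex:segment}
Let $\tau>1$ satisfy
\begin{equation}
\label{eq:tau}
  \sqrt{1+\kappa}\,e^{-\kappa}\cosh\tau=1,\qquad \kappa=\tau\tanh\tau.
\end{equation}
Such a $\tau$ exists, as the left side of the first equation is
$0.956\ldots$ at $\tau=1$ and is unbounded as $\tau\to\infty$. Put
$\delta=\sqrt{\kappa/(1+\kappa)}$. From $\tau<\sinh\tau\cosh\tau$ we get
$\delta<\tanh\tau$, so we can define $a,b>0$ by $a^2=1+\delta\coth\tau$
and $b^2=1-\delta\coth\tau$. Take as sample the eight points
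$(\pm a,\pm b)$, $(\pm b,\pm a)$ in $\R^2$. Let $g_0,g_+,g_-$ be the
centered Gaussian densities with covariances $I$ and
$\mathrm{diag}(1\pm\delta,1\mp\delta)$.

At the first four points,
$g_\pm/g_0=\sqrt{1+\kappa}\,e^{-\kappa\pm\tau}=1\pm\tanh\tau$. At the
other four the signs are reversed. Thus the mixture
$$
  f_t=\tfrac{t}{2}\,g_++\tfrac{t}{2}\,g_-+(1-t)\,g_0,\qquad 0<t<1,
$$
agrees with $g_0$ on the sample. For each $g\in\{g_0,g_+,g_-\}$, the
masses $g(x_i)/(8f_t(x_i))$ define a probability measure on the sample
with the same mean and covariance as $g$. These are precisely the
likelihood equations (see \eqref{eq:likeq} below). So the distinct
densities $f_t$ are all nontrivial critical points.
\end{example}

Our main result, Theorem \ref{thm:main}, states that nothing worse can
happen: \emph{for every sample, there is a finite set of Gaussians that
contains all components of all critical points, for all $k$}. Only the
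weights can move, and they do so in a polytope on which the fitted values
$f(x_i)$ are constant. It follows that for $k=2$ the number of nontrivial
critical points is always finite, and is at most $2^{CN^2}$. By Example
\ref{ex:segment}, this finiteness fails for $k=3$. No genericity is
required, so the theorem covers rounded, repeated and symmetric data. It
also holds for diagonal or spherical covariances, and for a covariance
that is shared by the components.

The closest earlier results concern the critical points of a mixture
\emph{density} $x\mapsto f(x)$. Wang \cite{Wan26} proved that these are
finite in number when the covariances are equal, and applied this to the
support of the nonparametric maximum likelihood estimator. Am\'endola and
Rodriguez \cite{AR26} and Okuno \cite{Oku26} extended his theorem to
arbitrary covariances. These proofs rest on the fact \cite{RL05} that a
critical point of $f$ is a rational function of the ratios of the terms of
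$f$. Along a curve of critical points, the exponents would then be
algebraic over their exponentials, which Ax's theorem \cite{Ax71} forbids.
We borrow this use of Ax's theorem from those papers.

For the likelihood, the corresponding algebraic dependence is far from
evident. Each $\theta_j$ is a rational function of the $j$th column of the
matrix of posterior probabilities. The exponentials determine this matrix
only up to a scaling of its rows and columns, which depends on the unknown
weights, determinants and fitted values. In the nonparametric problem this
difficulty does not arise, as concavity makes the fitted values unique.
Here we must show that the polynomial system for the scalings has no curve
of solutions, and we must do so for all values of the exponentials rather
than for generic ones. This is achieved in Lemma \ref{lem:scaling} by
examining a pole of the scalings. The argument uses little about
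Gaussians, and we present it for general fitting rules in section
\ref{sec:general}. A shared covariance couples the components, and is
treated in section \ref{sec:common} by a second argument that exploits
the symmetry of second derivatives.

Let us mention some further related work. Bad local maxima of mixture
likelihoods are studied in \cite{JZBWJ16}. For univariate mixtures in
which only weights and locations are estimated, finiteness of the set of
stationary mixing distributions is established in \cite{EM26} as a step in
an analysis of the EM algorithm. Example \ref{ex:segment} is akin to the
nonuniqueness of the multivariate nonparametric estimator that was observed
in \cite{SGS25}.

\section{From self-consistency to finiteness}
\label{sec:general}

Denote by $\Delta_N$ the open simplex of probability vectors in $\R^N$
with positive entries. We think of $p\in\Delta_N$ as a reweighting of the
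sample. A fitting rule assigns to $p$ the values, at the sample points, of
a density fitted to the reweighted sample.

\begin{definition}
\label{def:rule}
A \emph{fitting rule} is a map $F:\Delta_N\to(0,\infty)^N$ of the form
$$
  F_i(p)=\frac{e^{-Q_i(p)}}{Z(p)},\qquad i=1,\ldots,N,
$$
where $Q_i:\Delta_N\to\R$ and $Z:\Delta_N\to(0,\infty)$ are semialgebraic.
A \emph{self-consistent mixture of order $k$} consists of $w\in\Delta_k$
and vectors $p_j=(p_{1j},\ldots,p_{Nj})\in\Delta_N$, $j=1,\ldots,k$, such
that for some $s\in(0,\infty)^N$ and all $i,j$
\begin{equation}
\label{eq:self}
  p_{ij}=s_iF_i(p_j),\qquad \sum_{l=1}^k w_lp_{il}=\frac1N.
\end{equation}
\end{definition}

These equations force $1/s_i=N\sum_l w_lF_i(p_l)$, so they describe the
fixed points of an EM iteration whose maximization step is the given rule.
We need one condition on the normalizing constant.

\begin{aspta}
There is a polynomial $P\in\R[p_1,\ldots,p_N,z]$, monic in $z$, such that
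$P(p,Z(p))=0$ for all $p\in\Delta_N$.
\end{aspta}

\begin{theorem}
\label{thm:general}
Let $F$ be a fitting rule that satisfies Assumption A. Then there is a
finite subset of $\Delta_N$ that contains the vectors $p_1,\ldots,p_k$ of
every self-consistent mixture of every order $k$.
\end{theorem}

\begin{remark}
Assumption A holds whenever some power of $Z$ is a polynomial. Its role is
to ensure that $Z$ has no pole at finite complex values of $p$. The
exponents $Q_i$ may have such poles, and for Gaussians they do.
\end{remark}

\begin{remark}
The rule is not required to maximize anything. For instance, the theorem
applies to the regularized EM algorithm that adds a fixed multiple of the
identity to each fitted covariance. It applies also to Gaussian location
mixtures with known covariance, where $Z$ is constant, and to mixtures of
exponential distributions, where $Z(p)=\sum_ip_ix_i$.
\end{remark}

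We will use two known results. Call a subset of $\R^n$ \emph{definable} if
it is described by a first-order formula involving polynomials and the
exponential function. Every definable set is a finite union of connected
real-analytic submanifolds \cite{DM94}. Consequently:
\begin{equation}
\label{eq:arc}
  \parbox{0.82\textwidth}{If a coordinate takes infinitely many values on
  a definable set, then it is nonconstant along some real-analytic arc
  $(-1,1)\to\R^n$ in that set.}
\end{equation}
We regard functions along an arc as elements of the field $\M$ of germs at
$0$ of complex meromorphic functions. The second result is the following.

\begin{theorem}[{Ax \cite[Theorem 3]{Ax71}}]
\label{thm:ax}
Let $\mathcal{D}$ be a set of derivations of $\M$ whose common kernel is
$\C$. Let $v_1,\ldots,v_r\in\M$ be linearly independent over $\Q$ modulo
$\C$, and let $z_1,\ldots,z_r\in\M$ be nonzero and satisfy
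$Dz_\nu=z_\nu Dv_\nu$ for all $\nu$ and all $D\in\mathcal{D}$. Then
$$
  \trdeg_\C\C(v_1,\ldots,v_r,z_1,\ldots,z_r)\ge
  r+\rank(Dv_\nu)_{\nu\le r,\,D\in\mathcal{D}}.
$$
\end{theorem}

In particular, taking $\mathcal{D}=\{d/dt\}$ and $z_\nu=e^{v_\nu}$, the
transcendence degree is at least $r+1$ whenever $r\ge1$.

We now turn to the proof of Theorem \ref{thm:general}. Its core is the
next lemma, in which the $E_{ij}$ will be ratios of exponentials and the
$y_i$ will be the unknown row scalings. The idea is to suppose that the
scalings have a pole, and to divide by the largest of them. Assumption A
forces the leading coefficients to be orthogonal to the columns of $E$.
The mixture equation places their reciprocals in the span of those
columns, and the two conclusions are incompatible. This last observation
is familiar from the theory of reciprocal linear spaces; see, e.g.,
\cite{SSV13}.

\begin{lemma}
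\label{lem:scaling}
Let $\C\subseteq K\subseteq\M$ be a field, let $E\in K^{N\times k}$, and
let $P$ be as in Assumption A. Suppose that the nonzero elements
$y_1,\ldots,y_N\in\M$ satisfy the following.
\begin{enumerate}
\item There are $u_1,\ldots,u_k\in\M$ with $1/y_i=\sum_ju_jE_{ij}$ for
all $i$.
\item For every $j$, the sum $Z_j=\sum_iy_iE_{ij}$ is nonzero and
$P(p_j,Z_j)=0$, where $p_{ij}=y_iE_{ij}/Z_j$.
\end{enumerate}
Then $y_1,\ldots,y_N$ are algebraic over $K$.
\end{lemma}

\begin{proof}
Suppose that some $y_i$ is not algebraic over $K$. The integral closure of
$K$ in $\M$ is the intersection of the valuation rings of $\M$ that
contain $K$ \cite[Corollary 5.22]{AM69}. So there is a valuation ring
$\mathcal{O}\supseteq K$ that does not contain all the $y_i$. Let $L$ be
its residue field. Reduction embeds $K$ in $L$, and we identify $K$ with
its image.

Let $y_*$ be one of the $y_i$ with the smallest valuation. Then
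$y_*\notin\mathcal{O}$ and $y_i/y_*\in\mathcal{O}$ for all $i$. Let
$\rho_i\in L$ be the residue of $y_i/y_*$, and put
$I=\{i:\rho_i\ne0\}$. This set is nonempty.

\textbf{Step 1}. We show that
\begin{equation}
\label{eq:orth}
  \sum_{i\in I}\rho_iE_{ij}=0\quad\text{for every }j.
\end{equation}
The left side is the residue of $Z_j/y_*\in\mathcal{O}$. If it is nonzero,
then $Z_j/y_*$ is a unit of $\mathcal{O}$, and
$$
  p_{ij}=\frac{(y_i/y_*)E_{ij}}{Z_j/y_*}\in\mathcal{O}
  \quad\text{for every }i.
$$
As $P$ is monic in its last variable, $Z_j$ is integral over
$\mathcal{O}$. Valuation rings are integrally closed, so
$Z_j\in\mathcal{O}$. Dividing by the unit $Z_j/y_*$ gives
$y_*\in\mathcal{O}$, which is false.

\textbf{Step 2}. Let $c\in K^I$ satisfy $\sum_{i\in I}c_iE_{ij}=0$ for all
$j$. The first hypothesis gives $\sum_{i\in I}c_i\,y_*/y_i=0$. For
$i\in I$ the element $y_*/y_i$ is a unit with residue $1/\rho_i$, so
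\begin{equation}
\label{eq:recip}
  \sum_{i\in I}\frac{c_i}{\rho_i}=0\quad\text{in }L.
\end{equation}
The matrix $(E_{ij})_{i\in I,\,j\le k}$ has entries in $K$. Its left
kernel over $L$ is therefore spanned by its left kernel over $K$, and
\eqref{eq:recip} holds for every $c$ in the former. By \eqref{eq:orth} we
may take $c=\rho$. This gives $|I|=0$ in $L$, which is impossible as $L$
has characteristic zero.
\end{proof}

We also need to know that semialgebraic functions remain algebraic along
an arc, even if the arc lies in an exceptional set.

\begin{lemma}
\label{lem:semialg}
Let $g:\Delta_N\to\R$ be semialgebraic, and let $p(t)$ be a real-analytic
arc in $\Delta_N$ such that $g(p(t))$ is real-analytic. Then $g\circ p$ is
algebraic over the subfield of $\M$ generated over $\C$ by the coordinates
of $p$.
\end{lemma}

\begin{proof}
The graph of $g$ is described by the signs of finitely many polynomials
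$R_a(p,z)$. Suppose that $g\circ p$ is transcendental over this subfield.
If $R_a(p(t),g(p(t)))$ vanishes identically, then $R_a(p(t),z)=0$ for all
$t$ and $z$. Choose $t$ so that none of the remaining functions
$R_a(p(t),g(p(t)))$ vanishes at $t$. The signs of all the $R_a(p(t),z)$
are then constant for $z$ near $g(p(t))$. Thus all these points $(p(t),z)$
belong to the graph of $g$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textbf{Step 1} (\emph{bounding the order}).
Given a self-consistent mixture, consider the polytope of all
$w'\in[0,\infty)^k$ such that $\sum_lw'_lp_{il}=1/N$ for every $i$.
Summing over $i$ shows that $\sum_lw'_l=1$. After its zero weights are
discarded, each $w'$ defines a self-consistent mixture with the same $s$.
The vertices of the polytope have at most $N$ nonzero coordinates. As $w$
is a convex combination of vertices, for each $j$ some vertex has
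$w'_j>0$. It therefore suffices to prove finiteness for each fixed
$k\le N$.

\textbf{Step 2} (\emph{the equations along an arc}).
Put $Q_{ij}=Q_i(p_j)$ and $Z_j=Z(p_j)$. The set of tuples
$(w_j,s_i,p_{ij},Q_{ij},Z_j)_{i,j}$ that arise from self-consistent
mixtures of order $k$ is definable. By \eqref{eq:arc}, it suffices to show
that the $p_{ij}$ are constant along any real-analytic arc in this set.
Fix such an arc, and define
$$
  H_{ij}=Q_{i1}-Q_{ij},\qquad E_{ij}=e^{H_{ij}},\qquad
  y_i=s_ie^{-Q_{i1}},\qquad K=\C(E_{ij}:i\le N,\ j\le k).
$$
The first equation in \eqref{eq:self} reads $p_{ij}Z_j=y_iE_{ij}$. Summing
it over $i$, and substituting it in the second equation, we obtain
$$
  Z_j=\sum_iy_iE_{ij},\qquad \frac1{y_i}=\sum_j\frac{Nw_j}{Z_j}E_{ij}.
$$
Lemma \ref{lem:scaling} shows that the $y_i$ are algebraic over $K$. Hence
so are the $Z_j$ and the $p_{ij}$. By Lemma \ref{lem:semialg}, so are the
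$Q_{ij}$ and the $H_{ij}$.

\textbf{Step 3} (\emph{transcendence}).
Choose among the $H_{ij}$ a maximal family $v_1,\ldots,v_r$ that is
linearly independent over $\Q$ modulo constants. Each $H_{ij}$ is a
rational linear combination of the $v_\nu$ plus a constant. Thus a
positive power of each $E_{ij}$ lies in $\C(e^{v_1},\ldots,e^{v_r})$, and
$\trdeg_\C K\le r$. By Step 2,
$$
  \trdeg_\C\C(v_1,\ldots,v_r,e^{v_1},\ldots,e^{v_r})\le\trdeg_\C K\le r.
$$
Theorem \ref{thm:ax} now forces $r=0$. Then $K=\C$, and the $p_{ij}$,
being algebraic over $\C$, are constant.
\end{proof}

\section{The likelihood of Gaussian mixtures}
\label{sec:gauss}

\subsection{Definitions and main results}

Fix an arbitrary sample $x_1,\ldots,x_N\in\R^d$, in which repetitions are
allowed. Let $\mathcal{A}$ be the space of all symmetric $d\times d$
matrices, the space of diagonal matrices, or the space of multiples of the
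identity. Denote by $\Pi$ the projection onto $\mathcal{A}$ that is
orthogonal for the trace inner product. We consider the log-likelihood
\eqref{eq:loglik} with $w\in\Delta_k$, $\mu_j\in\R^d$ and positive
definite $\Sigma_j\in\mathcal{A}$. In the \emph{separate} model the
$\Sigma_j$ vary freely, while in the \emph{shared} model they all equal
one unknown matrix $\Sigma$. This gives six models, and the term critical
point always refers to the parameter manifold of the model at hand. The
model of the introduction is the separate model with unrestricted
covariances.

For $p\in\Delta_N$, let
$$
  m(p)=\sum_ip_ix_i,\qquad S(p)=\sum_ip_i(x_i-m(p))(x_i-m(p))^\top.
$$
To a parameter $(w,\theta_1,\ldots,\theta_k)$ we associate the numbers
\begin{equation}
\label{eq:p}
  p_{ij}=\frac{\varphi_{\theta_j}(x_i)}{Nf(x_i)},
  \qquad\text{which satisfy}\quad \sum_jw_jp_{ij}=\frac1N.
\end{equation}
Differentiate $\ell$ with respect to the weights, the means and the
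inverse covariances, noting that the latter also range over an open subset
of $\mathcal{A}$. We find that the parameter is critical if and only if,
for every $j$,
\begin{equation}
\label{eq:likeq}
  \sum_ip_{ij}=1,\qquad \mu_j=m(p_j),\qquad
  \Sigma_j=\begin{cases}
    \Pi S(p_j)&\text{(separate)},\\
    \Pi\sum_lw_lS(p_l)&\text{(shared)}.
  \end{cases}
\end{equation}

Here is our main result. It is proved in section \ref{sec:proofs},
together with the two statements that follow it.

\begin{theorem}
\label{thm:main}
For every sample and each of the six models, there is a finite set
$\mathcal{G}$ such that $\theta_1,\ldots,\theta_k\in\mathcal{G}$ for every
critical point $(w,\theta_1,\ldots,\theta_k)$ of every order $k$.

Moreover, the critical points with given $\theta_1,\ldots,\theta_k$ all
have the same fitted values $f(x_1),\ldots,f(x_N)$, and their weights form
the intersection of $\Delta_k$ with an affine space.
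\end{theorem}

Once finiteness is known, it can be made quantitative.

\begin{cor}
\label{cor:count}
There is a universal constant $C$ such that the following hold in each of
the six models, with $B=2^{C(k^2N^2+kd^2)}$.
\begin{enumerate}
\item For every sample, at most $B$ tuples $(\theta_1,\ldots,\theta_k)$
occur in critical points of order $k$.
\item If $k=2$, then every sample has at most $B$ nontrivial critical
points.
\item If $N\ge k(d+1)(d+2)/2$, then Lebesgue almost every sample has at
most $B$ nontrivial critical points of order $k$.
\end{enumerate}
\end{cor}

With unrestricted covariances, critical points exist only if $N>d$. In
that case $B$ can be replaced by $2^{Ck^2N^2}$, after a change of $C$.

A common way to make the likelihood bounded is to impose a lower bound on
the eigenvalues of the covariances. Maximizers may then lie on the
boundary of the parameter set, but our conclusion is unaffected.

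\begin{theorem}
\label{thm:constrained}
Fix a sample and $\lambda>0$. There is a finite set that contains all
components $\theta_j$ of all local maximizers of $\ell$, of all orders,
over the set where $w\in\Delta_k$ and the matrices $\Sigma_j-\lambda I$
are positive semidefinite.
\end{theorem}

The bound of Corollary \ref{cor:count} cannot be replaced by a polynomial
in $k$ and $N$. This follows from a variant of the construction in
\cite{ADS16}.

\begin{example}
Consider the separate model for $d=1$ and the $N=2M$ points
$j\pm\varepsilon$, $j=1,\ldots,M$. Let $2\le k\le M-1$, choose
$J\subset\{1,\ldots,M\}$ with $|J|=k-1$, and label the components by
$J\cup\{0\}$. Let $\mathcal{K}$ be the compact convex set of stochastic
$N\times k$ matrices $(\gamma_{ij})$ such that, for $j\in J$, we have
$\gamma_{ij}\ge1-\sqrt\varepsilon$ if $x_i=j\pm\varepsilon$ and
$\gamma_{ij}\le\varepsilon^3$ otherwise.

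Apply the maximization step of the EM algorithm to posterior probabilities
$\gamma\in\mathcal{K}$, and let $\varepsilon\to0$. Uniformly in $\gamma$,
component $j\in J$ has mean $j+o(\varepsilon)$ and variance
$(1+o(1))\varepsilon^2$. The weights and the variance of component $0$ are
bounded away from zero and infinity. The new posterior probabilities of
$j\in J$ are thus $1-O(\varepsilon)$ at $j\pm\varepsilon$ and
$O(\varepsilon^{-1}e^{-c/\varepsilon^2})$ elsewhere, for some $c>0$. So
for small $\varepsilon$ the iteration maps $\mathcal{K}$ into itself, and
Brouwer's theorem yields a nontrivial critical point. As its narrow
components determine $J$, there are at least $\binom{M}{k-1}$ nontrivial
critical points, even up to relabeling.
\end{example}

\begin{remark}
Two questions are left open. We do not know whether the number in
Corollary \ref{cor:count}(1) is polynomial in $N$ when $k$ and $d$ are
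fixed. Nor do we know whether a segment of nontrivial critical points, as
in Example \ref{ex:segment}, can occur for $d=1$ and $k\ge3$.
\end{remark}

\subsection{Mixtures with a shared covariance}
\label{sec:common}

In the shared model the covariance depends on $w$ and on all the $p_j$, so
Theorem \ref{thm:general} does not apply. We will prove the following
substitute.

\begin{prop}
\label{prop:shared}
In the shared model, $\mu_1,\ldots,\mu_k$ and $\Sigma$ are constant along
every real-analytic arc of critical points.
\end{prop}

The proof uses a form of Ax's theorem that supplies derivations, and which
is implicit in its proof in \cite{Ax71}. From now on, a derivation is
always a derivation of $\M$ that vanishes on $\C$.

\begin{lemma}
\label{lem:deriv}
Let $v_1,\ldots,v_r$ be holomorphic germs that are linearly independent
over $\Q$ modulo constants, and put $z_\nu=e^{v_\nu}$. For any
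$a_1,\ldots,a_r\in\M$, there is a derivation $D$ such that
$Dz_\nu/z_\nu-Dv_\nu=a_\nu$ for every $\nu$.
\end{lemma}

\begin{proof}
Let $V\subseteq\M^r\times\M^r$ be the space of all pairs
$((Dv_\nu)_\nu,(Dz_\nu/z_\nu)_\nu)$, where $D$ is a derivation. In
characteristic zero, the derivations from $\C(v,z)$ to $\M$ form a vector
space over $\M$ of dimension $n=\trdeg_\C\C(v,z)$, and each of them extends
to $\M$. Thus $\dim V=n$.

Let $\mathcal{D}$ be the space of derivations with $Dz_\nu=z_\nu Dv_\nu$
for all $\nu$. It contains $d/dt$, so its common kernel is $\C$. The map
$V\to\M^r$, $(\alpha,\beta)\mapsto\beta-\alpha$, has a kernel of dimension
$\rank(Dv_\nu)_{\nu,\,D\in\mathcal{D}}$. By Theorem \ref{thm:ax} this is
at most $n-r$, so the map is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shared}]
Fix an arc of critical points, and write $\partial=d/dt$. Define the germs
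$$
  \Lambda=\Sigma^{-1},\qquad
  Q_{ij}=\tfrac12(x_i-\mu_j)^\top\Lambda(x_i-\mu_j),\qquad
  \gamma_{ij}=w_jp_{ij},
$$
and put $H_{ij}=Q_{i1}-Q_{ij}$ and $E_{ij}=e^{H_{ij}}$. As all components
have the same normalizing constant, $E_{ij}=p_{ij}/p_{i1}$.

\textbf{Step 1} (\emph{a symmetric form}).
Let $D$ be any derivation and let $g=\det\Sigma$. The matrix $D\Lambda$
is a linear combination over $\M$ of elements of $\mathcal{A}$. Hence
\eqref{eq:likeq} gives
\begin{equation}
\label{eq:closed}
  \sum_{i,j}\gamma_{ij}DQ_{ij}
  =\frac12\Tr\bigg[(D\Lambda)\sum_jw_jS(p_j)\bigg]
  =\frac12\Tr[(D\Lambda)\Sigma]=-\frac{Dg}{2g},
\end{equation}
where the terms with $D\mu_j$ vanish because $\mu_j=m(p_j)$. Apply a
second derivation $D'$ to \eqref{eq:closed}, and subtract the same
identity with $D$ and $D'$ exchanged. Using \eqref{eq:closed} for the
commutator $[D',D]$, we obtain
$$
  \sum_{i,j}D'\gamma_{ij}\,DQ_{ij}=\sum_{i,j}D\gamma_{ij}\,D'Q_{ij}.
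$$
Next, as $\sum_iD'p_{ij}=0$ for every $j$, we have
\begin{equation}
\label{eq:fisher}
  \sum_{i,j}D\gamma_{ij}\frac{D'p_{ij}}{p_{ij}}
  =\sum_{i,j}w_j\frac{Dp_{ij}\,D'p_{ij}}{p_{ij}}.
\end{equation}
It follows that
$$
  \mathcal{B}(D,D')
  :=\sum_{i,j}D\gamma_{ij}\bigg(\frac{D'p_{ij}}{p_{ij}}+D'Q_{ij}\bigg)
$$
is symmetric in $D$ and $D'$. By \eqref{eq:p} we have
$\sum_jD\gamma_{ij}=0$ for every $i$. We may therefore subtract from the
bracket its value at $j=1$, which gives
$$
  \mathcal{B}(D,D')=\sum_{i,j}D\gamma_{ij}\,\omega_{ij}(D'),\qquad
  \omega_{ij}(D'):=\frac{D'E_{ij}}{E_{ij}}-D'H_{ij}.
$$

\textbf{Step 2} (\emph{the means are constant}).
Choose among the $H_{ij}$ a maximal family $v_1,\ldots,v_r$ that is
linearly independent over $\Q$ modulo constants, and put
$z_\nu=e^{v_\nu}$. Write $H_{ij}=\sum_\nu c_{ij\nu}v_\nu+\mathrm{const}$
with $c_{ij\nu}\in\Q$. After clearing denominators, this is a monomial
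relation between $E_{ij}$ and the $z_\nu$. Thus every derivation satisfies
$$
  \omega_{ij}(D)=\sum_\nu c_{ij\nu}\bigg(\frac{Dz_\nu}{z_\nu}-Dv_\nu\bigg).
$$
Lemma \ref{lem:deriv} with $a_\nu=\partial v_\nu$ yields a derivation $D$
such that
$$
  \omega_{ij}(D)=\partial H_{ij}
  =\frac{\partial p_{ij}}{p_{ij}}-\frac{\partial p_{i1}}{p_{i1}}
  \quad\text{for all }i,j.
$$
On the other hand, $\omega_{ij}(\partial)=0$. Using
$\sum_j\partial\gamma_{ij}=0$ and \eqref{eq:fisher}, we conclude that
$$
  0=\mathcal{B}(D,\partial)=\mathcal{B}(\partial,D)
  =\sum_{i,j}w_j\frac{(\partial p_{ij})^2}{p_{ij}}.
$$
For real $t$ all terms are nonnegative. So the $p_{ij}$ are constant, and
therefore so are the $\mu_j$ and the $H_{ij}$.

\textbf{Step 3} (\emph{the covariance is constant}).
Since $H_{ij}-H_{i'j}=(x_i-x_{i'})^\top\Lambda(\mu_j-\mu_1)$, we have
$$
  (x_i-x_{i'})^\top(\partial\Lambda)(\mu_j-\mu_1)=0
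  \quad\text{for all }i,i',j.
$$
Let $\bar x$ and $\bar S$ be the mean and covariance of the sample, and
put $b_j=\mu_j-\bar x$. By \eqref{eq:p} we have $\bar x=\sum_lw_l\mu_l$.
Thus $b_j$ lies both in the span of the $x_i-x_{i'}$ and in the span of
the $\mu_l-\mu_1$, so that $b_j^\top(\partial\Lambda)b_j=0$. Moreover,
\eqref{eq:p} and \eqref{eq:likeq} give
$\Sigma=\Pi(\bar S-\sum_jw_jb_jb_j^\top)$, where the $b_j$ are constant.
As $\partial\Lambda\in\mathcal{A}$,
$$
  \Tr\big[(\Lambda^{1/2}(\partial\Sigma)\Lambda^{1/2})^2\big]
  =-\Tr[(\partial\Lambda)(\partial\Sigma)]
  =\sum_j(\partial w_j)\,b_j^\top(\partial\Lambda)b_j=0.
$$
Hence $\partial\Sigma=0$.
\end{proof}

\subsection{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the second assertion. For fixed $\theta_1,\ldots,\theta_k$,
the function $\ell$ is concave in $w$, so the weights of any critical
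point maximize it. As $\ell$ is strictly concave in the vector
$(f(x_i))_{i\le N}$, which is linear in $w$, the fitted values are
determined. Hence so are the $p_{ij}$. A weight vector $w'$ gives these
fitted values if and only if $\sum_jw'_jp_{ij}=1/N$ for all $i$. By
\eqref{eq:likeq}, it then gives a critical point, subject in the shared
model to the further condition $\Pi\sum_jw'_jS(p_j)=\Sigma$. All these
conditions are affine in $w'$.

Now consider the separate model. The kernel of $\Pi S(p)$ is the same for
all $p\in\Delta_N$, and if it is nonzero there are no critical points.
Otherwise, let $F_i(p)$ be the value at $x_i$ of the Gaussian density with
mean $m(p)$ and covariance $\Pi S(p)$. This is a fitting rule with
$$
  Q_i(p)=\tfrac12(x_i-m(p))^\top(\Pi S(p))^{-1}(x_i-m(p)),\qquad
  Z(p)^2=\det(2\pi\,\Pi S(p)).
$$
As $Z^2$ is a polynomial, Assumption A holds. By \eqref{eq:p} and
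\eqref{eq:likeq}, every critical point defines a self-consistent mixture
with $s_i=1/(Nf(x_i))$, and $\theta_j$ is a function of $p_j$. It remains
to apply Theorem \ref{thm:general}.

In the shared model, the critical set of order $k$ is definable. By
\eqref{eq:arc} and Proposition \ref{prop:shared}, finitely many
$\theta_j$ occur for each $k$. Given a critical point, the nonnegative
solutions $w'$ of the affine conditions above form a polytope that is
defined by at most $N+\dim\mathcal{A}$ equations. Its vertices have at
most that many nonzero coordinates, and they define critical points once
their zero weights are discarded. Each $\theta_j$ has positive weight at
some vertex. So it suffices to consider $k\le N+\dim\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
(1) We use Khovanskii's bound \cite{Kho91}, in the following special case
of \cite[Corollary 3.3]{GV04}. Suppose that a subset of $\R^n$ is defined
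by polynomial equations of degree at most $4$ in the coordinates and in
the exponentials of $r$ of them. Then it has at most
$2^{r^2+1}8^n(8n)^r$ connected components.

Introduce unknowns $w_j$, $\mu_j$, $\Sigma_j$, $p_{ij}$, $q_{ij}$, $s_i$,
$c_j$ and lower triangular matrices $L_j$. Impose \eqref{eq:likeq}, with
$S(p_j)$ written as $\sum_ip_{ij}x_ix_i^\top-\mu_j\mu_j^\top$, together
with
\begin{gather*}
  \Sigma_jL_jL_j^\top=I,\qquad
  q_{ij}=-\tfrac12\|L_j^\top(x_i-\mu_j)\|^2,\qquad c_j=\det L_j,\\
  p_{ij}=s_ic_je^{q_{ij}},\qquad \sum_jw_jp_{ij}=\frac1N.
\end{gather*}
The determinant is a product of $d$ entries, and is expressed by quadratic
equations in $d$ further unknowns. Positivity of each weight or diagonal
entry $v$ of $L_j$ is expressed by an equation $v\alpha^2=1$ in a further
unknown $\alpha$. The resulting system has $r=kN$ and $n=O(kN+kd^2)$, and
its solution set projects onto the critical set. By Theorem
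\ref{thm:main}, the tuple $(\theta_1,\ldots,\theta_k)$ is constant on each
connected component of the solution set. This proves (1).

(2) By Theorem \ref{thm:main}, the tuple determines $w$ whenever the
vectors $(\varphi_{\theta_j}(x_i))_{i\le N}$, $j\le k$, are linearly
independent. If $k=2$ and they are dependent, the probability vectors
$p_1$ and $p_2$ are proportional, hence equal. Then $\theta_1=\theta_2$ by
\eqref{eq:likeq}.

(3) Consider the definable set of all
$(c,\theta_1,\ldots,\theta_k,x_1,\ldots,x_N)$ such that $c\in\R^k$ is a
unit vector, the $\theta_j$ are distinct, and
$\sum_jc_j\varphi_{\theta_j}$ vanishes at every $x_i$. Distinct Gaussian
densities are linearly independent \cite{YS68}, so the zero set of this
analytic function has dimension at most $d-1$. By the formula for the
dimension of fibers \cite[ch.\ 4]{vdD98}, our set has dimension at most
$$
  k-1+\tfrac12kd(d+3)+N(d-1)<Nd.
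$$
Its projection to the space of samples is therefore a null set. Off this
null set, the linear independence used in (2) holds at every nontrivial
critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constrained}]
Consider a local maximizer, and define $p_{ij}$ by \eqref{eq:p}.
Stationarity in $w$ gives $p_j\in\Delta_N$. By Jensen's inequality,
replacing $\theta_j$ by $\theta$ increases $\ell$ by at least
$$
  Nw_j\sum_ip_{ij}\log\frac{\varphi_\theta(x_i)}{\varphi_{\theta_j}(x_i)}.
$$
Thus $\theta_j$ is a constrained local maximizer of
$\theta\mapsto\sum_ip_{ij}\log\varphi_\theta(x_i)$. In the natural
parameters $(\Sigma^{-1}\mu,\Sigma^{-1})$ this function is strictly
concave and the constraint is convex, so $\theta_j$ is the unique global
maximizer. Its mean is $m(p_j)$. By uniqueness, its covariance commutes
with every orthogonal matrix that commutes with $S(p_j)$, and so is
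diagonal in an eigenbasis of $S(p_j)$. Optimizing each diagonal entry, we
find that $\Sigma_j$ is obtained from $S(p_j)$ by replacing each
eigenvalue $\sigma_a$ by $\max(\sigma_a,\lambda)$.

This prescription defines a fitting rule, for which the local maximizer is
a self-consistent mixture. Its normalizing constant $Z(p)$ is a root of
$$
  \prod_{A\subseteq\{1,\ldots,d\}}
  \bigg(z^2-(2\pi)^d\lambda^{d-|A|}\prod_{a\in A}\sigma_a\bigg),
$$
where $\sigma_1,\ldots,\sigma_d$ are the eigenvalues of $S(p)$. This
polynomial is monic in $z$. Its coefficients are symmetric polynomials in
the eigenvalues, hence polynomials in $p$. Thus Assumption A holds, and
Theorem \ref{thm:general} completes the proof.
\end{proof}

\end{document}
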